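\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\title{Break divisors and tropical realizability in higher genus}
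\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Speyer's well-spacedness criterion to arbitrary genus and arbitrary target dimension. The distance to the cycle is replaced by the cost of a transport from a break divisor, and the requirement that a minimum occur twice is replaced by a packing condition on the minimizers. The criterion is necessary and sufficient for trivalent tropical curves that are superabundant only because their core lies in an affine subspace, provided the curve leaves that subspace in general directions and the lengths in the core avoid finitely many explicit hyperplanes. In genus two, for contracted cores and general directions, we determine realizability for all edge lengths in every dimension $r\geq 2$. The main input is a formula for the leading term of a determinant of holomorphic differentials on a Mumford curve.
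\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives necessary and sufficient conditions for the realizability of a large class of superabundant tropical curves in $\RR^r$, with no bound on the genus or on $r$. The conditions are extracted from the leading terms of Abel's theorem.

\subsection{The problem}
A \emph{tropical map} $F\colon\Gamma\to\RR^r$ is a balanced piecewise linear map with integer slopes on a connected metric graph with rays. It is \emph{realizable} if it is the tropicalization of a map to $\mathbb G_m^r$ from a punctured curve with skeleton $\Gamma$. Throughout, $\Gamma$ is trivalent of positive genus, its vertices have genus zero, and the residue characteristic is zero. The \emph{core} of a connected graph is its smallest connected subgraph containing every cycle.

The cycles of $\Gamma$ must close up in $\RR^r$, and this imposes linear conditions on the edge lengths. If these are independent, $F$ is called \emph{non-superabundant}, and it is then realizable \cite{CFPU,Ni15,NS}. Otherwise there can be further conditions on the lengths, and the problem is to find them.

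\subsection{State of the art}
In genus one, superabundance means that the cycle lies in a proper affine subspace. The answer is then Speyer's \emph{well-spacedness} condition \cite{Sp}; see also \cite{BPR,CK,Ka,Ni09,RSW}. It asks that, for every hyperplane containing the cycle, the least distance from the cycle to a point where the curve leaves the hyperplane be attained twice.

Much less is known in higher genus. Katz found necessary conditions \cite{Ka}, Nishinou described the obstruction spaces \cite{Ni15}, and Jensen and Ranganathan propagated the genus one condition to chains of cycles \cite{JR}. Koyama showed that new kinds of superabundance occur in genus two, three and four \cite{Ko}. When $r=1$, realizability is equivalent to the existence of a modification to a tropical admissible cover \cite{ABBR,UZ}.

Our starting point is the work of Lam, Ng and Ranganathan \cite{LNR}. By constructing such modifications, they obtained the first sufficient conditions in genus two that do not come from genus one. Their conditions concern functions that contract the core, and require all but a few of the contracted paths to be very long. They pass to $r>1$ when the conditions for the coordinate projections meet properly. To our knowledge, no combinatorial condition that is both necessary and sufficient has been available for a core of genus $g\geq2$ lying in a subspace of codimension at least two.

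\subsection{Main results}
We prove the following.
\begin{enumerate}[(i)]
\item A well-spacedness theorem in every genus and every dimension.
\item A criterion in genus two that is valid for all edge lengths.
\item A formula for determinants of holomorphic differentials on Mumford curves.
\end{enumerate}

\subsubsection{Arbitrary genus}
Let $W\subset\QQ^r$ be a subspace. A \emph{$W$-slice} of $F$ is a connected component $Z$, of positive genus $g$, of the union of the edges and rays whose slopes lie in $W$. By balancing, every vertex of $Z$ has valence three or one in $Z$. The vertices of valence one are the \emph{critical points}. At a critical point $v$, the two remaining half-edges have slopes $\pm u_v\neq0$ modulo $W$. We call $u_v\in\QQ^r/W$ the \emph{direction} of $v$.

For a set $X$ of vertices of $Z$, let $g(X)$ be the first Betti number of the induced subgraph. A \emph{break divisor} is a divisor $B$ of degree $g$ on the vertices with $B(X)\geq g(X)$ for all $X$. Equivalently, $B$ picks one endpoint of each edge outside some spanning tree \cite{ABKS,MZ}. Break divisors are effective and supported on the core of $Z$.

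Let $D$ be an effective divisor of degree $g$ supported on the critical points. A \emph{transport} to $D$ is an integral $1$-chain $k$ on $Z$ such that $D-\partial k$ is a break divisor. Writing $\ell_e$ for the length of $e$, we set
\[
\theta(D)=\min_k\ \sum_e \ell_e\binom{|k_e|+1}{2},
\]
and call $k$ \emph{optimal} if it attains the minimum. Thus sending $n$ chips through an edge costs $1+2+\dots+n$ times its length. In genus one, $\theta$ is the distance to the cycle.

The divisors $D$ with the least value of $\theta$ are \emph{minimal}. A critical point is \emph{active} if it occurs in a minimal divisor. Let $d(Z)$ be the dimension of the span of the active directions.

\begin{definition*}
The slice $Z$ is \emph{well-spaced} if, for every critical point $v$, there are $d(Z)$ minimal divisors whose supports are pairwise disjoint and avoid $v$. It is \emph{non-resonant} if every minimal divisor has exactly one optimal transport.
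\end{definition*}

Non-resonance is automatic in genus one. In any genus it holds when the lengths in the core of $Z$ avoid finitely many hyperplanes, whatever the remaining lengths are. We say that $Z$ \emph{has general directions} if the active directions, as a configuration in their own span, lie in the dense Zariski open set of Definition~\ref{def:linear}. This is automatic when $d(Z)=1$.

Every tropical map has a canonical chain of slices. Let $W_0$ be the span of the slopes in the core of $\Gamma$. Given $W_j$, let $Z_j$ be the $W_j$-slice containing the core, and let $W_{j+1}$ be generated by $W_j$ and the active directions of $Z_j$. The process ends with $Z_s=\Gamma$. The core is \emph{non-superabundant in its span} if its cycles impose independent conditions when it is viewed as a graph in $W_0\otimes\RR$. This always holds in genus one, and it holds when the core is contracted.

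\begin{mainthm}\label{thm:A}
Let $F\colon\Gamma\to\RR^r$ be a trivalent tropical map of any positive genus.
\begin{enumerate}[(i)]
\item If $F$ is realizable, then every non-resonant slice with general directions is well-spaced.
\item Suppose that the core is non-superabundant in its span, and that $Z_0,\dots,Z_{s-1}$ are non-resonant and have general directions. Then $F$ is realizable if and only if $Z_0,\dots,Z_{s-1}$ are well-spaced.
\item If $F$ contracts the core, the sufficiency in (ii) holds without non-resonance.
\end{enumerate}
\end{mainthm}

Theorems~\ref{thm:necessity} and~\ref{thm:sufficiency} give a necessary condition and a sufficient condition for arbitrary directions. The two coincide in genus one, where they give a form of Speyer's theorem for all trivalent curves.

Two consequences are worth noting. For trivalent curves, the hypothesis in \cite[Theorem A]{LNR} that the non-minimal paths be very long can be removed (Example~\ref{ex:cotree}). Also, realizability in higher genus cannot be tested one hyperplane at a time, even when the core is contracted. Example~\ref{ex:A3} is a non-realizable genus two curve in $\RR^3$ all of whose projections to $\RR$ are realizable.

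\subsubsection{Genus two}
The conjugate and Weierstrass configurations of \cite{LNR} are resonant. In genus two we can treat resonance completely for contracted cores with general directions.

A \emph{conjugate pair} $o_1,o_2$ is a fiber of a tropical hyperelliptic map on a modification $\hat\Gamma$ of $\Gamma$. It determines a piecewise linear function $\psi$, which takes over the role of the distance to the core. Both are described combinatorially in Definition~\ref{def:conj}. Consider the critical points of the $0$-slice containing the core, and let $A$ be the set of those at which $\psi$ is least. The pair is \emph{admissible} if the closed paths from the core to $o_1$ and $o_2$ avoid $A$. In that case the components of $\hat\Gamma\smallsetminus\{o_1,o_2\}$ divide $A$ into nonempty \emph{classes}.

\begin{mainthm}\label{thm:B}
Let $r\geq2$, and let $F\colon\Gamma\to\RR^r$ be a nonconstant trivalent tropical map of genus two that contracts the core. Suppose that the directions of the critical points are general in $\QQ^r$. Then $F$ is realizable if and only if there is an admissible conjugate pair whose class sizes $n_1,\dots,n_m$, with sum $n$, satisfy
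\begin{equation}\label{eq:numerical}
n-n_j\geq r+1\quad\text{for all }j,\qquad\text{and}\qquad n+m\geq 2r+4 .
\end{equation}
For $r=2$ it is enough to assume that no two of the directions are parallel.
\end{mainthm}

Here ``general'' refers to a dense Zariski open set that depends only on $r$ and the number of critical points. The theorem covers $\Theta$ graphs and dumbbells, with arbitrary trees attached and arbitrary edge lengths.

\subsubsection{Determinants}
The function $\theta$ arises as follows. Let $C$ be a Mumford curve of genus $g$. Let $v_1,\dots,v_g\in C^{\an}$ be the boundary points of disjoint closed discs $\{|w_j|\leq1\}$. Let $Z$ be the union of the minimal skeleton and the paths to the $v_j$, and suppose that $Z$ is trivalent away from its leaves. Let $\omega_1,\dots,\omega_g$ be holomorphic differentials whose residues along the edges form a basis of $H_1(Z,\ZZ)$.

\begin{mainthm}\label{thm:C}
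We have
\[
\val\det\Big(\frac{\omega_i}{dw_j}(0)\Big)\ \geq\ \theta(v_1+\dots+v_g).
\]
Equality holds for a general curve with the given graph $Z$. It holds for every such curve if the optimal transport is unique.
\end{mainthm}

\subsection{Outlook and techniques}
We expand differentials in plumbing coordinates, as in \cite{HN}. Determinants are then expanded as sums over sets of Laurent modes on the edges. This device comes from the sewing of free fermions; compare \cite{GL}. The new points are that the dominant terms are indexed by optimal transports, and that none of them vanishes. The resulting vector configurations describe limit canonical series, which are studied from other points of view in \cite{AEG,MUW}.

To leading order, Abel's theorem becomes a linear relation among tensors $u_v\otimes x_v$. Obstructions of this shape are familiar for ghost components of stable maps; see \cite{RS} and its references. The passage from tensors to a packing condition uses matroid union, as in the theory of body-and-bar frameworks \cite{WW}. The use of the function $\psi$ in genus two follows Battistella and Carocci \cite{BC}, whose work was proposed in \cite{LNR} as a route to realizability.

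We do not treat vertices of higher valence, or the non-planar superabundance of \cite{Ko}. For special directions in genus at least two, and for resonant slices outside Theorem~\ref{thm:B}, our results are partial. Example~\ref{ex:four} shows that non-resonance cannot be dropped from Theorem~\ref{thm:A}(i).

\section{Plumbing and periods}\label{sec:plumbing}

We work over the Hahn series field $K=\CC(\!(t^{\RR})\!)$, with valuation ring $R$ and maximal ideal $\mm$. This loses nothing, since tropicalizations are unchanged by extension of the valued field. Put $M=\Hom(\ZZ^r,\ZZ)$.

\subsection{Plumbing}
Edges are bounded. Each edge $e$ has two half-edges $h,\bar h$, and each ray has one. We write $u_h$ for the outgoing slope of $F$ along $h$.

For each vertex $v$, take a copy of $\PP^1$ with three points labelled by the half-edges at $v$. For each half-edge $h$, fix a coordinate $z_h$ equal to $0$ at $h$ and to $1,\infty$ at the other two points. Choose parameters
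\[
q_e=t^{\ell_e}\tau_e,\qquad \tau_e\in R^\times ,
\]
and write $q_h=q_e$ for $h$ on $e$. Let $U_v\subset\PP^1$ be the complement of the closed discs $|z_h|\leq|q_h|$, where $h$ runs over the half-edges at $v$ that belong to edges. Glue the annuli $|q_h|<|z_h|<1$ in pairs by $z_hz_{\bar h}=q_h$. The result is a smooth projective curve $C_q$ with skeleton $\Gamma$ and one marked point for each ray.

Every pointed curve with skeleton $\Gamma$ is of this form. Indeed, the $q_e$ are coordinates on the universal deformation of the totally degenerate stable curve with dual graph $\Gamma$ \cite{IN}.

\subsection{Differentials}
A \emph{flow} is a $K$-valued function $\rho$ on half-edges that sums to zero at each vertex and satisfies $\rho_{\bar h}=-\rho_h$. The flows that vanish on rays form $H_1(\Gamma,K)$. A \emph{mode} is a pair $(h,n)$ with $n\geq1$. It is \emph{internal} if $h$ belongs to an edge, and its \emph{opposite} is then $(\bar h,n)$.

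Let $\omega$ be a differential on $C_q$ with at most simple poles at the marked points. Its residues form a flow $\rho$. Its Mittag-Leffler decomposition on $U_v$ is
\begin{equation}\label{eq:ML}
\omega_v=\eta_v(\rho)+\sum_{h,n} a_{h,n}\,z_h^{-n}\frac{dz_h}{z_h}.
\end{equation}
Here the sum is over the internal modes at $v$, and $\eta_v(\rho)$ is the differential on $\PP^1$ with simple poles of residues $\rho_h$. Let $b_{h,n}$ be the coefficient of $z_h^{n}\,dz_h/z_h$ in the Laurent expansion of $\omega_v$ at $h$. If $h'\neq h$ is another half-edge at $v$, then $1/z_{h'}\in\ZZ[\![z_h]\!]$. Hence
\[
b=P\rho+Ta
\]
for integer matrices $P$ and $T$ that do not depend on $q$. Both matrices are \emph{local}: a row belonging to $v$ involves only the $\rho_h$ and $a_{h,n}$ with $h$ at $v$.

The $\omega_v$ glue exactly when $a_{\bar h,n}=-q_h^nb_{h,n}$ for all internal modes. We abbreviate this as $a=-Qb$. The operator $TQ$ has norm less than one on bounded sequences. So every flow $\rho$ comes from a unique differential $\omega_\rho$, given by
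\begin{equation}\label{eq:solve}
b=(1+TQ)^{-1}P\rho .
\end{equation}
If $\rho$ is integral, then $b_{h,n}(\rho)\in\ZZ[\![q]\!]$, with constant term $(P\rho)_{h,n}$.

Now let $Z$ be a $W$-slice. For a critical point $v$, let $e(v)$ be the edge of $Z$ ending at $v$, and let $h(v)$ be its half-edge at the other end. Put
\[
w_v=z_{h(v)}/q_{e(v)}=1/z_{\overline{h(v)}} .
\]
We fix the sign of $u_v$ by taking the slope of the half-edge at $w_v=1$.

Let $Z'$ be the trivalent graph obtained from $Z$ by replacing each $e(v)$ with a ray. Plumbing $Z'$ with the same parameters gives a curve $C_Z$, which contains disjoint closed discs $\DD_v=\{|w_v|\leq1\}$. For $\gamma\in H_1(Z,K)$, expand the corresponding holomorphic differential of $C_Z$ on $\DD_v$:
\[
\omega_\gamma=\sum_{n\geq1}s_{v,n}(\gamma)\,w_v^{n-1}dw_v .
\]
Thus $s_{v,n}=q_{e(v)}^n\,b_{h(v),n}$, where $b$ is computed on $C_Z$. We regard the $s_{v,n}$ as linear forms on $H_1(Z,K)$.

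\subsection{Periods}
The next proposition is Abel's theorem together with the classical reciprocity law, in the form we need. Sums and products over edges use an arbitrary orientation.

\begin{proposition}\label{prop:periods}
There are homomorphisms $\Pi_q\colon H_1(\Gamma,\ZZ)\otimes M\to K^\times$ with the following properties.
\begin{enumerate}[(i)]
\item The map $F$ is realized on $C_q$ if and only if $\Pi_q$ is trivial.
\item The period $\Pi_q(\gamma\otimes\chi)$ is the product of $\pm\prod_e\tau_e^{\gamma_e\chi(u_e)}$ and a series in $\QQ[\![q]\!]$ with constant term $1$.
\item If $Z$ is a $W$-slice, $\gamma\in H_1(Z,\ZZ)$, and $\chi$ vanishes on $W$, then
\[
\Pi_q(\gamma\otimes\chi)=\exp\Big(\sum_{v,n}\frac1n\,\beta_{v,n}(\chi)\,s_{v,n}(\gamma)\Big).
\]
Here $\beta_{v,n}(\chi)\in\ZZ[\![q]\!]$ is linear in $\chi$ and has constant term $\chi(u_v)$.
\end{enumerate}
\end{proposition}

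\begin{proof}
Fix $\chi$, and let $a$ and $b$ be the coefficients of $\omega_\rho$ for the integral flow $\rho=\chi(u)$. The function $L_v=-\sum a_{h,n}z_h^{-n}/n$ satisfies $|L_v|<1$ on $U_v$. So $\omega_\rho=d\log f_v$ on $U_v$, where $f_v$ is $\exp L_v$ times a monomial in $z$ and $1-z$, for a fixed one $z$ of the three coordinates. On the annulus at $h$,
\[
f_v=\kappa_h\,z_h^{\rho_h}\exp\sum_n\frac{b_{h,n}z_h^n-a_{h,n}z_h^{-n}}{n},
\]
where $\kappa_h\in\QQ[\![q]\!]$ has constant term $\pm1$. The exponential factor is the same from both ends of an edge. Therefore, if $h$ leads from $v$ to $v'$, the ratio $f_v/f_{v'}$ is the constant $q_h^{\rho_h}\kappa_h/\kappa_{\bar h}$. Define $\Pi_q(\gamma\otimes\chi)$ to be the product of these constants along $\gamma$. Since $\sum_e\gamma_e\ell_eu_e=0$, we obtain (ii).

The $f_v$ can be rescaled so as to glue exactly when these products all equal $1$. The glued function has valuation $\chi\circ F$ on $\Gamma$ after one more rescaling. Conversely, if $f$ realizes $\chi\circ F$, then $d\log f$ has residues $\rho$, so it equals $\omega_\rho$. This proves (i).

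In (iii), we have $f_v=\exp L_v$ at every vertex of $Z'$. Apply the residue theorem to $L_v\omega_\gamma$ on $U_v$, where $\omega_\gamma$ is the differential on $C_Z$, and sum over the vertices of $Z'$. An edge from $v$ to $v'$ contributes $\gamma_e(L_v-L_{v'})$, and these terms add up to $\log\Pi_q(\gamma\otimes\chi)$. The rays of $Z$ contribute nothing. For a critical point $v$, the annulus at $h(v)$ contributes
\[
-\sum_n\frac1n\,a_{h(v),n}\,q_{e(v)}^{-n}\,s_{v,n}(\gamma).
\]
So the formula holds with $\beta_{v,n}=q_{e(v)}^{-n}a_{h(v),n}=-b_{\overline{h(v)},n}$. Finally,
\[
\eta_v(\rho)=\chi(u_v)\,d\log(1-1/w_v)=\chi(u_v)\sum_{n\geq1}w_v^{-n}\frac{dw_v}{w_v},
\]
which gives the constant term.
\end{proof}

\begin{remark}\label{rem:abel}
Suppose that $Z$ is a $0$-slice containing the core of $\Gamma$. Then $C_Z$ and $C_q$ have the same underlying curve, and $\beta_{v,n}=\sum_{p\in\DD_v}u_p\,w_v(p)^n$. The sum is over marked points, and $u_p$ is the slope of the corresponding ray. So $F$ is realized on $C_q$ if and only if $\sum_vI_v(\omega)=0$ for all holomorphic $\omega$, where
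\[
I_v(\omega)=\sum_{p\in\DD_v}u_p\int^p\omega\ \in K^r .
\]
The integral is taken inside $\DD_v$. Its base point is irrelevant because $\sum_{p\in\DD_v} u_p=0$.
\end{remark}

\section{Determinants of differentials}\label{sec:det}

Fix a slice $Z$ of genus $g$ and a basis $\gamma_1,\dots,\gamma_g$ of $H_1(Z,\ZZ)$. Only the metric graph $Z$ matters in this section. For a chain $k$, let $k_h$ be the amount that leaves a vertex along $h$.

\subsection{Optimal transports}
Call a set $X$ of vertices \emph{tight} for a break divisor $B$ if $B(X)=g(X)$.

\begin{lemma}\label{lem:potential}
For each $D$ there is a real function $\pi$ on the vertices of $Z$ such that every optimal transport $k$ to $D$ has the following properties.
\begin{enumerate}[(i)]
\item If $h$ leads from $v$ to $v'$ and $k_h>0$, then $\pi(v')>\pi(v)$.
\item Every sublevel set of $\pi$ is tight for $B=D-\partial k$.
\end{enumerate}
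Moreover, an optimal transport is determined by the numbers $|k_e|$, and these are at most $g$.
\end{lemma}

\begin{proof}
The function $g(X)$ is supermodular. Indeed, the cycle spaces of $X$ and $Y$ intersect in that of $X\cap Y$, and both lie in that of $X\cup Y$. Let $\mathcal B$ be the polytope of real divisors of degree $g$ with $B(X)\geq g(X)$ for all $X$. Let $\phi$ be the piecewise linear interpolation of $n\mapsto\binom{|n|+1}{2}$. Its successive slopes are $\dots,-2,-1,1,2,\dots$.

Consider the problem of minimizing $\sum\ell_e\phi(k_e)$ over real chains $k$ and $B\in\mathcal B$ with $B+\partial k=D$. Replace each edge by sufficiently many arcs in both directions, of capacity one and costs $\ell_e,2\ell_e,\dots$. The problem becomes a minimum cost submodular flow problem with integral constraints. By the Edmonds--Giles theorem \cite{EG}, such a problem has an integral optimum. So the optimal transports are optimal for the real problem too.

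Let $\pi$ be the Lagrange multiplier of the constraint $B+\partial k=D$, given by linear programming duality. Then each $k_h$ minimizes $\ell_e\phi(x)-(\pi(v')-\pi(v))x$, and $B$ maximizes $\sum\pi(v)B(v)$ on $\mathcal B$. The first statement gives (i). The greedy algorithm \cite[Chapter 44]{Sch} produces a point of $\mathcal B$ for which all sublevel sets of $\pi$ are tight. Summation by parts shows that every maximizer has this property, which gives (ii).

The first statement also confines $k_h$ to two consecutive integers, so $|k_h|$ determines $k_h$. By (i), $k$ has no directed cycle. It is therefore a sum of at most $g$ paths.
\end{proof}

All transports to $D$ agree outside the core. Two distinct optimal transports therefore give a nontrivial linear relation, with bounded integer coefficients, among the lengths in the core. This justifies the claim in the introduction that resonance is confined to finitely many hyperplanes.

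\subsection{The leading term}
For a set $J$ of $g$ pairs $(v,n)$, with $v$ critical and $n\geq1$, let $\Delta_J=\det(s_{v,n}(\gamma_i))$. For an effective divisor $D$ of degree $g$ on the critical points, let $J_D=\{(v,n):n\leq D(v)\}$.

\begin{theorem}\label{thm:det}
Let $D=\sum_{(v,n)\in J}v$. If $J\neq J_D$, then $\val\Delta_J>\theta(D)$. If $J=J_D$, then
\[
t^{-\theta(D)}\Delta_J\equiv p_D(\tau)\pmod{\mm},\qquad
p_D(\tau)=\sum_{k}c_k\prod_e\tau_e^{\binom{|k_e|+1}{2}} .
\]
The sum is over the optimal transports to $D$. The monomials are distinct, and the $c_k$ are nonzero integers.
\end{theorem}

\begin{proof}
We first expand the determinant, then bound its terms, and then show that the extremal terms survive.

\smallskip\noindent{\sc I. Expansion.}
Work on $Z'$, and identify $(v,n)$ with the mode $(h(v),n)$. Let $\mathcal I$ be the set of internal modes. For a finite set $\Sigma$ of modes, put $q^\Sigma=\prod_{(h,n)\in\Sigma}q_h^n$. By \eqref{eq:solve} and the Schur complement formula,
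\[
\det(1+T_{\mathcal I}Q)\cdot\Delta_J
=q^J\det\begin{pmatrix}P_J&T_JQ\\ P_{\mathcal I}&1+T_{\mathcal I}Q\end{pmatrix}.
\]
Subscripts select rows, and $P$ is restricted to cycles. The identity holds in $\ZZ[\![q]\!]$, since only finitely many modes matter modulo any power of the ideal $(q)$. The factor $\det(1+T_{\mathcal I}Q)$ has constant term $1$.

The column indexed by $(h,n)\in\mathcal I$ is a unit vector plus $q_h^n$ times the column of $T$ indexed by $(\bar h,n)$. By multilinearity, the right side equals
\[
\sum_{\Sigma\subset\mathcal I\text{ finite}}q^{J\cup\Sigma}\det N_\Sigma .
\]
Here $N_\Sigma$ is the square submatrix of $(P\mid T)$ whose rows are $J\cup\Sigma$, and whose columns are $\gamma_1,\dots,\gamma_g$ and the opposites of the modes in $\Sigma$.

\smallskip\noindent{\sc II. The lower bound.}
Suppose that $\det N_\Sigma\neq0$. Let $B(v)$ be the number of rows at $v$ minus the number of mode columns at $v$. By locality, the mode columns at $v$ are supported in the rows at $v$. They are independent, so $B(v)\geq0$. Eliminating them leaves $B(v)$ linear forms in the residues $\rho_h$ at $v$. The $g$ forms obtained from all the vertices are independent on $H_1(Z,\QQ)$. A cycle in the subgraph induced by $X$ is killed by the forms at vertices outside $X$. Hence $B(X)\geq g(X)$, and $B$ is a break divisor.

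Let $k_h$ be the number of modes of $J\cup\Sigma$ on $h$, minus the number on $\bar h$. Then $k$ is a chain on $Z$ with $\partial k=D-B$, so it is a transport to $D$. The modes on one half-edge have distinct indices $n$. Therefore
\[
\val q^{J\cup\Sigma}\geq\sum_e\ell_e\binom{|k_e|+1}{2}\geq\theta(D).
\]
Equality holds throughout exactly when $k$ is optimal and $J\cup\Sigma=\{(h,n):n\leq k_h\}$. This forces $J=J_D$. The corresponding monomials are distinct by Lemma~\ref{lem:potential}.

\smallskip\noindent{\sc III. Nonvanishing.}
Let $k$ be optimal, let $B=D-\partial k$, and let $J\cup\Sigma=\{(h,n):n\leq k_h\}$. We must show that $N_\Sigma$ is invertible. Call $h$ \emph{outgoing} if $k_h>0$, and \emph{incoming} if $k_h<0$.

A vector $(\rho,a)$ in the kernel of $N_\Sigma$ defines rational differentials $\omega_v$ on $\PP^1_\QQ$ by \eqref{eq:ML}. They have two properties.
\begin{enumerate}[(a)]
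\item If $h$ is not outgoing, then $\omega_v$ has a pole of order at most $|k_h|+1$ at $h$.
\item If $h$ is outgoing and $\rho_h=0$, then $\omega_v$ vanishes to order at least $k_h$ at $h$.
\end{enumerate}
Note also that $\sum_{h\text{ at }v}k_h=B(v)\geq 0$ at each vertex of $Z'$.

Suppose that $\rho\neq0$. Let $c$ be the largest value of $\pi$ at an endpoint of an edge in the support of $\rho$. Consider a vertex $v$ with $\pi(v)=c$ and $B(v)>0$. It has at least one outgoing half-edge, and $\rho$ vanishes on all of its outgoing half-edges by Lemma~\ref{lem:potential}(i). If $\omega_v$ were nonzero, then by (a) and (b) its divisor would have degree at least $B(v)-2>-2$. So $\omega_v=0$, and $\rho$ vanishes on every edge at $v$.

It follows that $\rho$ is a cycle in the subgraph induced by
\[
X'=X\cup\{v:\pi(v)=c,\ B(v)=0\},\qquad\text{where } X=\{\pi<c\}.
\]
Since $X$ is tight, we have $g(X')\leq B(X')=B(X)=g(X)$. So $X'$ and $X$ have the same cycles. This contradicts the choice of $c$, and therefore $\rho=0$.

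Now $\omega_v=d\varphi$ for a rational function $\varphi$ whose poles lie at the incoming half-edges. Its degree is at most the total inflow $k^-$, which is at most the total outflow $k^+$. Suppose that $\varphi$ is nonconstant. Then $k^+\geq k^->0$, so there are one or two incoming half-edges. If there is one, then $d\varphi$ has at most $k^--1$ zeros, while (b) gives at least $k^+$. If there are two, then $\varphi$ has local degree at least $k^++1$ at the third half-edge. Both cases are impossible. Hence every $\omega_v$ vanishes, and so does $a$.
\end{proof}

Theorem~\ref{thm:C} follows, with ``general'' meaning that $p_D(\tau)$ is a unit. The choice of coordinate on the disc does not matter. Changing it replaces $s_{v,1}$ by a unit multiple of $s_{v,1}$ plus an $R$-linear combination of the higher $s_{v,n}$.

\section{Results in arbitrary genus}\label{sec:main}

\subsection{The linear form of well-spacedness}
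Let $Z$ be a slice of genus $g$ with at least one critical point, and let $A$ be its set of active points. Call $\tau$ \emph{good} if its reduction $\bar\tau$ satisfies $p_D(\bar\tau)\neq0$ for every minimal $D$. If $Z$ is non-resonant, then every $\tau$ is good. Fix once and for all a point $\tau^0$ whose coordinates are algebraically independent complex numbers. It is good for every slice.

Let $\Lambda$ be the $R$-module generated by the $s_{v,n}$, and let $\bar s_{v,n}$ be their images in $\Lambda/\mm\Lambda$. Suppose that $\tau$ is good. By Theorem~\ref{thm:det} and Cramer's rule, $J_D$ indexes a basis of $\Lambda$ for each minimal $D$. Moreover, these sets $J_D$ are the only bases of $\Lambda/\mm\Lambda\cong\CC^g$ among the $\bar s_{v,n}$, and their determinants are proportional to the $p_D(\bar\tau)$.

Recall that a \emph{coloop} in a family of vectors is a member that is not in the span of the others.

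\begin{lemma}\label{lem:coloop}
Suppose that $\tau$ is good and that $D(v)\geq2$ for some minimal $D$. Then $\bar s_{v,1}$ is a coloop. In particular, $v$ occurs in every minimal divisor.
\end{lemma}

\begin{proof}
Otherwise $(v,1)$ could be exchanged out of the basis $J_D$. The new basis would contain $(v,2)$ but not $(v,1)$, so it would not be of the form $J_{D'}$.
\end{proof}

Suppose now that all minimal divisors are \emph{reduced}, meaning that they have no multiple points. Then the only nonzero $\bar s_{v,n}$ are the vectors $x_v(\bar\tau)=\bar s_{v,1}$ with $v\in A$. Up to a linear isomorphism, multiplying $\bar\tau_{e(v)}$ by a scalar multiplies $x_v$ by that scalar and leaves the other vectors unchanged. Call two configurations \emph{equivalent} if they differ by a linear isomorphism and a rescaling of each vector.

\begin{lemma}\label{lem:rigid}
The equivalence class of $(x_v(\bar\tau))_{v\in A}$ does not depend on the $\bar\tau_e$ with $e$ outside the core of $Z$. If $Z$ is non-resonant, it does not depend on $\bar\tau$ at all.
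\end{lemma}

\begin{proof}
Write the configuration as a matrix $(1\mid Y)$, using a minimal divisor as the basis. As a function of the variables in question, every minor of $Y$ is zero or a constant times a Laurent monomial. Consider the bipartite graph of nonzero entries of $Y$. The minor attached to a chordless cycle is a sum of two monomials, one for each perfect matching of the cycle. These two monomials must have the same exponent. Chordless cycles generate the cycle space, so the exponent of a nonzero entry $Y_{ij}$ is the sum of a term depending on $i$ and a term depending on $j$. Rescaling rows and columns therefore makes $Y$ constant.
\end{proof}

Write $x_v=x_v(\tau^0)$, and let $U\cong\CC^{d(Z)}$ be the complex span of the active directions.

\begin{definition}\label{def:linear}
The slice $Z$ is \emph{linearly well-spaced} if its minimal divisors are reduced and
\[
\sum_{v\in A}\lambda_v\,u_v\otimes x_v=0\qquad\text{for some }\lambda\in(\CC^\times)^A .
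\]
Such a slice is \emph{full} if the tensors $u_v\otimes x_v$ span $U\otimes\CC^g$.

A slice with reduced minimal divisors \emph{has general directions} if these tensors define the same matroid as they do for a generic point of $U^A$. If some minimal divisor is not reduced, we regard all directions as general.
\end{definition}

Fullness is automatic when $g=1$ or $d(Z)=1$.

\begin{proposition}\label{prop:packing}
A slice with general directions is well-spaced if and only if it is linearly well-spaced. In that case it is full.
\end{proposition}

\begin{proof}
Either condition implies that the minimal divisors are reduced, by Lemma~\ref{lem:coloop} or by definition. They are then the bases of the configuration $(x_v)$. Put $d=d(Z)$.

Expand a minor of the tensors $u_v\otimes x_v$ along the $d$ blocks of rows given by a basis of $U$. Distinct distributions of the columns among the blocks give distinct monomials in the coordinates of the $u_v$. So, for general directions, a set of tensors is independent exactly when it can be partitioned into $d$ sets on which the $x_v$ are independent. By the matroid union theorem \cite[Chapter 42]{Sch}, the tensors indexed by $A'\subset A$ have rank
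\[
\min_{X\subset A'}\big(d\cdot\rk(x_v:v\in X)+|A'\smallsetminus X|\big).
\]

The slice is linearly well-spaced exactly when no tensor is a coloop. If $Z$ is well-spaced, then the tensors still span $U\otimes\CC^g$ after any one is removed, so there is no coloop.

Conversely, suppose that there is no coloop. If the minimum for $A'=A$ were attained at some $X\neq A$, then deleting an element of $A\smallsetminus X$ would lower the rank. So it is attained at $X=A$, and the rank is $dg$. Each set $A\smallsetminus\{v\}$ also has rank $dg$, and therefore contains $d$ disjoint bases.
\end{proof}

\subsection{Necessity}

\begin{theorem}\label{thm:necessity}
If $F$ is realizable, then every non-resonant slice with a critical point is linearly well-spaced.
\end{theorem}

\begin{proof}
Suppose that $F$ is realized on $C_q$, and let $Z$ be a non-resonant $W$-slice. Then $\tau$ is good. The exponential is injective on $\mm$, so Proposition~\ref{prop:periods} gives $\sum\frac1n\beta_{v,n}(\chi)s_{v,n}=0$ for every $\chi$ that vanishes on $W$. Reducing modulo $\mm\Lambda$, we get
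\begin{equation}\label{eq:reduced}
\sum_{v,n}\frac1n\,\chi(u_v)\,\bar s_{v,n}=0 .
\end{equation}
For each $v$ we can choose $\chi$ with $\chi(u_v)\neq0$, so no $\bar s_{v,1}$ is a coloop. By Lemma~\ref{lem:coloop}, the minimal divisors are reduced. Equation \eqref{eq:reduced} now says that $\sum_{v\in A}u_v\otimes x_v(\bar\tau)=0$, and Lemma~\ref{lem:rigid} completes the proof.
\end{proof}

\subsection{The realizability criterion}

\begin{theorem}\label{thm:sufficiency}
Suppose that the core is non-superabundant in its span, and that $Z_0,\dots,Z_{s-1}$ are linearly well-spaced and full. Suppose also that these slices are non-resonant, or that $F$ contracts the core. Then $F$ is realizable.
\end{theorem}

\begin{proof}
We write the triviality of $\Pi_q$ as a system of analytic equations in $\tau$, solve the reduced system, and lift the solution.

\smallskip\noindent{\sc I. The equations.}
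The lattice $H_1(\Gamma,\ZZ)\otimes(M\cap W_0^\perp)$ is a direct summand of $H_1(\Gamma,\ZZ)\otimes M$. Choose a basis $(\alpha_i)$ of a complement. The \emph{multiplicative equations} are $\Pi_q(\alpha_i)=1$.

For $0\leq j<s$, choose characters $\chi\in M\cap W_j^\perp$ that give a basis of $W_j^\perp/W_{j+1}^\perp$, and choose a minimal divisor $D_j$ of $Z_j$. For each chosen $\chi$, form the vector $\sum\frac1n\beta_{v,n}(\chi)s_{v,n}$ of the slice $Z_j$, and take its coordinates in the basis $J_{D_j}$. The \emph{equations of stage $j$} say that these coordinates vanish. By Proposition~\ref{prop:periods}, a common solution of all the equations realizes $F$.

The functions involved are analytic and bounded by $1$ on the affinoid where all $\tau_e$ and all $p_{D_j}(\tau)$ are units. The reduction of this affinoid is an open subset of a complex torus. By Hensel's lemma, it suffices to find a solution of the reduced system at which the Jacobian is surjective.

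\smallskip\noindent{\sc II. The multiplicative equations.}
By Proposition~\ref{prop:periods}(ii), their reductions set certain monomials in the core variables equal to $\pm1$. The exponents are linearly independent, since this is what non-superabundance in the span means. So there is a solution, and the Jacobian in the core variables is surjective there. Fix such a solution. If the core is contracted, there are no multiplicative equations, and we take the core variables from $\tau^0$. In both cases, every choice of the remaining variables is good for every $Z_j$.

\smallskip\noindent{\sc III. The stages.}
Let $A_j$ be the active set of $Z_j$. Call the $\bar\tau_{e(v)}$ with $v\in A_j$ the \emph{variables of stage $j$}. Set to $1$ every variable outside the core that belongs to no stage. The reduced equations of stage $j$ are
\begin{equation}\label{eq:stage}
\sum_{v\in A_j}u_v\otimes x_v(\bar\tau)=0 .
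\end{equation}
They involve only the edges of the core and of the paths from the core to $A_j$. At every vertex of these paths, all three slopes lie in $W_{j+1}$. No such vertex is critical for a later slice. So \eqref{eq:stage} involves no variable of a later stage, and we can solve the stages in order.

With the earlier variables fixed, \eqref{eq:stage} is, up to invertible factors, the linear equation $\sum\bar\tau_{e(v)}\,u_v\otimes x'_v=0$ in the variables of stage $j$. The configuration $(x'_v)$ is equivalent to $(x_v)$ by Lemma~\ref{lem:rigid}. Since $Z_j$ is linearly well-spaced, there is a solution with nonzero coordinates. Since $Z_j$ is full, the Jacobian in these variables is surjective.

The Jacobian of the whole system is block triangular with surjective diagonal blocks, so it is surjective.
\end{proof}

Theorem~\ref{thm:A} follows from Proposition~\ref{prop:packing} and Theorems~\ref{thm:necessity} and~\ref{thm:sufficiency}.

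In genus one, non-resonance, fullness, and non-superabundance in the span are all automatic. So $F$ is realizable if and only if, for each $j$, the directions of the critical points of $Z_j$ nearest to the cycle satisfy a linear relation with nonzero coefficients.

\subsection{Examples}
The \emph{location} of a point is the nearest point of the core. Its \emph{depth} is its distance to the core.

\begin{example}\label{ex:cotree}
Let $\ell$ be the least depth of a critical point of a slice of genus $g$. Then $\theta(D)\geq g\ell$. Equality holds exactly when $D$ consists of points of depth $\ell$ whose locations are distinct and cut the core open into a tree. If one such $D$ exists, then these are the minimal divisors. Their optimal transports vanish on the core, so the slice is non-resonant for all lengths in the core.

Now let $F\colon\Gamma\to\RR$ contract a $\Theta$ graph, with a critical point of least depth located on each of the three edges. Any two of these points form a minimal divisor. So $F$ is realizable, however close the other critical points are to the least depth. This strengthens \cite[Theorem A]{LNR} for trivalent curves.
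\end{example}

\begin{example}\label{ex:A3}
Take a contracted $\Theta$ graph in $\RR^3$. Attach two contracted edges to each of its three edges, all six of the same length. At the end of each new edge attach two opposite rays. Give the three pairs of critical points the directions
\[
e_2\pm e_3,\qquad e_3\pm e_1,\qquad e_1\pm e_2 .
\]
By Example~\ref{ex:cotree}, the minimal divisors consist of two points from different pairs. So the $x_v$ lie on three distinct lines in $\CC^2$, one for each pair.

If $F$ were realizable, Theorem~\ref{thm:necessity} would give $y_1\otimes x_1+y_2\otimes x_2+y_3\otimes x_3=0$. Here the $x_i$ are pairwise independent, and $y_i$ is a nonzero vector whose $i$th coordinate vanishes. Such a relation forces the $y_i$ to be proportional, which is impossible. Hence $F$ is not realizable.

On the other hand, let $\chi\neq0$ be a character. If it kills both directions in one pair, then it kills none of the other four. Otherwise each pair retains a critical point. In both cases the slice of $\chi\circ F$ containing the core is well-spaced. So every projection of $F$ to $\RR$ is realizable.
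\end{example}

\section{Results in genus two}\label{sec:two}

In this section $\Gamma$ has genus two, $F$ is nonconstant and contracts the core, and $Z$ is the $0$-slice containing the core. We prove Theorem~\ref{thm:B}.

\subsection{Conjugate pairs}
The core is a $\Theta$ graph or a dumbbell. Its hyperelliptic involution reverses each edge of the $\Theta$ graph. On the dumbbell it reverses each loop and fixes the bridge pointwise.

\begin{definition}\label{def:conj}
Let $\hat\Gamma$ be $\Gamma$, or $\Gamma$ with one further ray attached. Points $o_1\in\Gamma$ and $o_2\in\hat\Gamma$, possibly equal, form a \emph{conjugate pair} if the following hold.
\begin{enumerate}[(i)]
\item They have the same depth, and the involution exchanges their locations.
\item If they are located on the bridge, then their paths to the core share no segment.
\end{enumerate}
The \emph{canonical function} of the pair is the piecewise linear function $\psi$ on $\hat\Gamma$ that has slope $1$ far out on every ray, and whose outgoing slopes at each point $y$ add up to
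\[
(\text{valence of }y)-2-\#\{i:o_i=y\}.
\]
\end{definition}

The function $\psi$ is unique up to a constant. It exists because $o_1+o_2$ is linearly equivalent to the canonical divisor of the core.

We recall the structure of the hyperelliptic involution $\iota$ of a Mumford curve $C$ whose minimal skeleton is the core; see for instance \cite{CM}. It acts isometrically on $C^{\an}$, and on the core it acts as described above. Its fixed locus consists of the bridge, if there is one, and six rays leading to the Weierstrass points. Two of these rays start at the midpoint of each reversed edge or loop. One starts at each end of the bridge.

We use the usual norm on differentials, given along the skeleton of an annulus by $\|\varphi\,dz/z\|=|\varphi|$; see \cite{KRZ}. At a critical point, $\|\omega\|_v=\max_i|s_{v,i}(\omega)|$.

\begin{lemma}\label{lem:canonical}
Let $\omega_0,\omega_1$ be a basis of holomorphic differentials on $C$, and put $x=\omega_1/\omega_0$. Let $\hat\Gamma\subset C^{\an}$ be a skeleton containing the preimages $o_1,o_2$ of the Gauss point, with $o_1\in\Gamma$. Suppose that $|x|\leq1$ on $\hat\Gamma$. Then $o_1,o_2$ is a conjugate pair with canonical function $-\log\|\omega_0\|$.
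\end{lemma}

\begin{proof}
We have $o_2=\iota o_1$, which gives (i). Since $\Gamma$ is trivalent, no tree is attached at an end of the bridge. At an interior point of the bridge, $\iota$ moves every direction that leaves the core. This gives (ii).

The zeros of $\omega_0$ are the poles of $x$. They lie in open discs that are attached at $o_1$ and $o_2$ and are disjoint from $\hat\Gamma$. So they retract to $o_1+o_2$. At a point $y\in\hat\Gamma$, the normalized reduction of $\omega_0$ is a rational differential on $\PP^1_\CC$. Its order in a direction of $\hat\Gamma$ is the outgoing slope of $-\log\|\omega_0\|$ minus one. Its order in any other direction is the number of zeros of $\omega_0$ in that direction. These orders add up to $-2$, which is the required formula. Finally, $\omega_0$ does not vanish at the end of any ray, so the slope there is $1$.
\end{proof}

\subsection{Preparations: the reduced equation}
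Let $A=A_1\sqcup\dots\sqcup A_m$ be a partition of a set of size $n$ into $m\geq2$ nonempty parts, of sizes $n_j$. For vectors $u_v\in\CC^r$, put
\[
\Phi(\lambda,\xi)=\sum_j\sum_{v\in A_j}\lambda_v\,u_v\otimes(1,\xi_j)\ \in\ \CC^r\otimes\CC^2 .
\]
The domain of $\Phi$ consists of nonzero numbers $\lambda_v$ and distinct numbers $\xi_1,\dots,\xi_m$.

\begin{lemma}\label{lem:schubert}
For general $(u_v)$, the map $\Phi$ has a zero if and only if \eqref{eq:numerical} holds. In that case it has a zero at which it is a submersion, and it remains a submersion there when up to three of the $\xi_j$ are held fixed. For $r=2$, it is enough that the $u_v$ be pairwise independent.
\end{lemma}

\begin{proof}
Let $V\subset\CC^A$ be the space of linear relations among the $u_v$. Let $Y\subset\Gr(2,\CC^A)$ be the set of row spaces of matrices with columns $\lambda_v(1,\xi_j)$. It is irreducible of dimension $n+m-4$. The map $\Phi$ has a zero exactly when $Y$ meets $\Gr(2,V)$.

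Suppose that there is a zero. Subtracting $\xi_j$ times the first row from the second gives a nonzero relation supported outside $A_j$. Hence $n-n_j\geq r+1$. Then $V$ is a general subspace of codimension $r$, and $\Gr(2,V)$ has codimension $2r$. Kleiman's transversality theorem \cite{Kl} gives $n+m-4\geq2r$.

Conversely, assume \eqref{eq:numerical}. The relations supported outside $A_j$ form a subspace $V_j\subset V$ of dimension $n-n_j-r\geq1$. The planes in $V$ that meet $V_j$ nontrivially form a Schubert variety of class $\sigma_{n_j-1}$. The inequalities \eqref{eq:numerical} say that
\[
n_j-1\leq n-r-2\qquad\text{and}\qquad\sum_j(n_j-1)\leq2(n-r-2).
\]
Fill a $2\times(n-r-2)$ rectangle row by row with $n_1-1$ ones, then $n_2-1$ twos, and so on. The result is a semistandard tableau, so $\prod_j\sigma_{n_j-1}\neq0$ by Pieri's rule. Some plane in $V$ therefore meets every $V_j$. In a matrix for this plane, the columns indexed by each $A_j$ lie on a line, so the plane lies in the closure of $Y$. By Kleiman's theorem, $Y\cap\Gr(2,V)$ is dense in $\overline Y\cap\Gr(2,V)$. So it is nonempty.

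Regarded as a function of $(u,\lambda,\xi)$, the map $\Phi$ is a submersion, because $m\geq2$. By generic smoothness, for general $u$ it is a submersion in $(\lambda,\xi)$ at every zero. The group $\mathrm{GL}_2$ acts locally on the zero set, and it moves any three of the $\xi_j$ independently. So holding three of them fixed does not change the image of the differential.

Finally, let $r=2$ and let the $u_v$ be pairwise independent. The proof that a zero forces $n-n_j\geq3$ is unchanged. These inequalities imply that $A$ contains a subset with class sizes $(3,3)$, $(2,2,1)$ or $(1,1,1,1)$. In particular they imply $n+m\geq8$. By the implicit function theorem, it suffices to find a submersive zero for such a subset, since the other $\lambda_v$ can then be given small nonzero values. In the first two cases the tensors span $\CC^2\otimes\CC^2$ and have no coloop, for any distinct $\xi_j$. In the third case, choose coordinates and numbers $\xi_j$ such that $u_j$ is proportional to $(1,\xi_j)$. The four tensors then span the symmetric tensors and have no coloop. The derivative in $\xi_1$ is not symmetric, so the differential is surjective.
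\end{proof}

In Theorem~\ref{thm:B}, \emph{general} means that the directions are pairwise independent, and that the conclusions of Lemma~\ref{lem:schubert} hold for every set of critical points and every partition of it.

\subsection{Necessity}
Suppose that $F$ is realized on $C=C_q$. As before, let $\Lambda$ be the module generated by the $s_{v,i}$. These forms span and tend to zero, so $\Lambda$ is a lattice. Its dual $\Lambda^*$ consists of the holomorphic differentials with $\|\omega\|_v\leq1$ at every critical point.

We first show that $\bar s_{v,i}=0$ for all $i\geq2$. Let $l$ be the largest index for which some $\bar s_{v,l}$ is nonzero. Choose $\omega\in\Lambda^*$ such that the numbers $\bar s_{v,l}(\omega)$ are not all zero.

Fix a character $\chi$. Since $\Pi_q$ is trivial, the functions $L_v$ from the proof of Proposition~\ref{prop:periods} can be adjusted by constants in $\mm$ so as to glue. This gives an analytic function $L$ on $C\smallsetminus\bigcup\DD_v$. On the annulus around $\DD_v$, the function $L$ is a Laurent series in $w_v$ with coefficients in $R$. The coefficients of the positive powers tend to zero, and the reduction is $\chi(u_v)\log(1-1/w_v)$. Apply the residue theorem to $L^l\omega$ and reduce modulo $\mm$. We obtain
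\[
\sum_v\chi(u_v)^l\,\bar s_{v,l}(\omega)=0 .
\]
Suppose that $l\geq2$. Then $\omega$ has a zero in $\DD_v$ whenever $\bar s_{v,l}(\omega)\neq0$, so there are only one or two such $v$. The directions are pairwise independent, so we can choose $\chi$ to be nonzero on exactly one of them. This is a contradiction.

Hence $l=1$. Let $A$ be the set of critical points with $\bar s_{v,1}\neq0$. These vectors span $\Lambda/\mm\Lambda$, and
\[
\sum_{v\in A}u_v\otimes\bar s_{v,1}=0 .
\]

Choose a basis $\omega_0,\omega_1$ of $\Lambda^*$, and let $o_1,o_2$ be the preimages of the Gauss point under $x=\omega_1/\omega_0$. For $v\in A$, both $\omega_0/dw_v$ and $\omega_1/dw_v$ have constant reduction on $\DD_v$. So $x$ maps $\DD_v$ into the residue class determined by $\bar s_{v,1}$. In particular, $o_1$ and $o_2$ lie outside $\DD_v$.

At least two residue classes occur, and $\Gamma$ is connected. We may therefore assume that $o_1\in\Gamma$. Attach a ray through $o_2$, if necessary, to obtain $\hat\Gamma$. The residue class of $x$ is constant on each of the finitely many components of $\hat\Gamma\smallsetminus\{o_1,o_2\}$. After changing the basis by an element of $\mathrm{GL}_2(\CC)$, we may thus assume that $|x|\leq1$ on $\hat\Gamma$.

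By Lemma~\ref{lem:canonical}, the pair is conjugate and $\psi=-\log\|\omega_0\|$. Since $\|\omega_1\|\leq\|\omega_0\|$ on $\hat\Gamma$, the function $\psi$ is zero on $A$ and positive at the other critical points. So $A$ is the set where $\psi$ is least, and the pair is admissible. Lemma~\ref{lem:schubert} gives \eqref{eq:numerical} for the partition of $A$ by residue classes of $x$. The partition into classes refines this one, and refinement preserves \eqref{eq:numerical}. \qed

\subsection{Sufficiency}
Let $o_1,o_2$ be an admissible conjugate pair whose classes $A_1,\dots,A_m$ satisfy \eqref{eq:numerical}. Then $m\geq2$. Choose a submersive zero $(\lambda,\xi)$ of $\Phi$ by Lemma~\ref{lem:schubert}. Label the components of $\hat\Gamma\smallsetminus\{o_1,o_2\}$ by distinct complex numbers, using $\xi_j$ for the one that contains $A_j$. Let $C$ be any Mumford curve whose minimal skeleton is the core. We embed $\hat\Gamma$ in $C^{\an}$ so that Abel's equations hold modulo $\mm$, and then correct the marked points.

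\smallskip\noindent{\sc I. The embedding.}
Let $G$ be the union of the core and the paths to $o_1$ and $o_2$. If the two paths share a segment, then they start at a midpoint, and we embed the shared segment along a ray fixed by $\iota$. Embed the rest of the path to $o_1$ away from the core and the fixed locus. Embed the rest of the path to $o_2$ as its image under $\iota$. Then $G$ is invariant and $o_2=\iota o_1$.

By inspection, $G\smallsetminus\{o_1,o_2\}$ has at most three components, and each is invariant under $\iota$. They therefore lie over distinct directions at the image of $o_1$ in $(C/\iota)^{\an}$. Choose a coordinate $x$ on $C/\iota$ for which this image is the Gauss point, and for which these components lie over the residue classes given by their labels.

The components of $\hat\Gamma\smallsetminus\{o_1,o_2\}$ that do not meet $G$ are trees attached at $o_1$ or $o_2$. Call them \emph{free}, and embed each one over the residue class given by its label. Embed the remaining trees arbitrarily. Then $|x|\leq1$ on $\hat\Gamma$. Write $x=\omega_1/\omega_0$. By Lemma~\ref{lem:canonical}, we can scale the two differentials so that $\|\omega_0\|_v=1$ for $v\in A$, and $\|\omega_0\|_v<1$ at the other critical points.

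Let $v\in A_j$. By admissibility, $\DD_v$ contains neither $o_1$ nor $o_2$. So $x\equiv\xi_j$ on $\DD_v$, and $\omega_0$ has no zero there. Choose a coordinate $w$ on $\DD_v$ with $\omega_0\equiv dw$. Embed the two branches beyond $v$ afresh, placing the one of slope $u_v$ in the residue class $w=\lambda_v$ and the other in the class $w=0$. In the notation of Remark~\ref{rem:abel},
\[
\big(I_v(\omega_0),I_v(\omega_1)\big)\equiv\lambda_v\,u_v\otimes(1,\xi_j)\pmod{\mm} .
\]
The critical points outside $A$ contribute zero modulo $\mm$.

\smallskip\noindent{\sc II. The correction.}
For each $v\in A$, move the marked points of $\DD_v$ by $w\mapsto(1+\sigma_v)w$, with $\sigma_v\in\mm$.

If $m\geq4$, then $o_1\neq o_2$ by trivalence, and we can choose $m-3$ classes that lie in free components. Each of these components lies in an open disc that $x$ maps isomorphically onto $\{|x-\xi_j|<1\}$. Translate all the marked points in this disc by $x\mapsto x+\epsilon_j$, with $\epsilon_j\in\mm$. Put $\epsilon_j=0$ for the other classes. None of these moves changes the metric graph $\Gamma$.

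On a translated disc, $\omega_0$ has no zero. So $\omega_0/dx$ is a constant times a series $\varphi_j(x-\xi_j)$, with coefficients in $R$ and $\varphi_j(0)=1$. Put $\varphi_j=1$ for the other classes. By Taylor expansion, $\sum_v(I_v(\omega_0),I_v(\omega_1))$ is a power series in $\sigma$ and $\epsilon$ with coefficients in $R$, and its reduction is
\[
\sum_j\sum_{v\in A_j}\lambda_v(1+\sigma_v)\,\bar\varphi_j(\epsilon_j)\;u_v\otimes(1,\xi_j+\epsilon_j).
\]
Up to a change of variables, this is the expansion of $\Phi$ at $(\lambda,\xi)$ with at most three of the $\xi_j$ held fixed. It vanishes at the origin and is a submersion there. Hensel's lemma gives $\sigma$ and $\epsilon$ for which $\sum_vI_v=0$. By Remark~\ref{rem:abel}, $F$ is realizable. This completes the proof of Theorem~\ref{thm:B}. \qed

\begin{example}\label{ex:four}
Take a contracted $\Theta$ graph in $\RR^2$, and two distinct conjugate points $o_1,o_2$ inside one edge. Attach four contracted edges: one at $o_1$, one at $o_2$, one between them, and one on another edge of the $\Theta$. End each with two opposite rays, in general directions. The function $\psi$ has slope $1$ along the four new edges, so we can choose their lengths to make $\psi$ equal at the four critical points. Then $n=m=4$, and the map is realizable by Theorem~\ref{thm:B}. Its slice is not well-spaced, since that would require five critical points. So the slice is resonant, and Theorem~\ref{thm:A}(i) fails without the hypothesis of non-resonance.
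\end{example}

\section{Generalization to several contracted subgraphs}

Proposition~\ref{prop:periods}(iii) applies to any slice, so the criterion is not limited to slices that contain every cycle.

\begin{theorem}
Let $F\colon\Gamma\to\RR^r$ be a trivalent tropical map that becomes non-superabundant when its contracted edges are collapsed. Suppose that every $0$-slice $Z$ has general directions and satisfies $d(Z)=r$. If every $0$-slice is well-spaced, then $F$ is realizable. The converse holds if the $0$-slices are non-resonant.
\end{theorem}

\begin{proof}
The converse is Theorem~\ref{thm:A}(i). For sufficiency, consider the map
\[
H_1(\Gamma,\ZZ)\otimes M\to\ZZ^{E(\Gamma)},\qquad\gamma\otimes\chi\mapsto(\gamma_e\chi(u_e))_e .
\]
By hypothesis its kernel is $\bigoplus_ZH_1(Z,\ZZ)\otimes M$, and this is a direct summand. Impose the multiplicative equations on a basis of a complement. Their reductions have independent exponents and involve only non-contracted edges.

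For each $0$-slice $Z$, impose the equations given by Proposition~\ref{prop:periods}(iii) for a basis of $M$, normalized as in the proof of Theorem~\ref{thm:sufficiency}. Their reductions have the form \eqref{eq:stage} and involve only edges of $Z$. Take the variables in the core of $Z$ from $\tau^0$. By Lemma~\ref{lem:rigid} and Proposition~\ref{prop:packing}, there is a solution at which the Jacobian is surjective.

These reduced systems involve disjoint sets of variables. So they have a common solution with surjective Jacobian, and Hensel's lemma lifts it.
\end{proof}

\end{document}
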